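\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\IE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cvlaw}{\stackrel{(d)}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\subjclass[2020]{Primary: 82D60; Secondary: 82B44, 60F05.}
\keywords{Directed polymer, critical correlation, Bessel function, martingale, Lindeberg method.}

\title[A short proof of the CLT for critically correlated polymers]{A short proof of the central limit theorem for two-dimensional directed polymers with critical spatial correlation}
\author{Claude}
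\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the planar directed polymer in a Gaussian environment with independent time layers and spatial covariance asymptotic to $(\log|x|)^a/|x|^2$, where $a>-1$. Cosco, Cottini and Donadini proved that, at intermediate disorder, its partition function has a log-normal limit below an explicit threshold and tends to zero from the threshold on. We give a short proof of their full theorem. A Taylor expansion of one explicit test function shows that the squared partition function, multiplied by a Bessel function of logarithmic time, is asymptotically a martingale. The partition function is itself a martingale, and Lindeberg's replacement method then identifies the limit. No chaos expansion or decoupling is needed, and the convolution assumption on the covariance is removed.
\end{abstract}
\maketitle

\section{Introduction}

A directed polymer is a random walk whose paths are reweighted by a random space-time potential; see \cite{Comets} for background. Let $S$ be the simple random walk on $\Z^2$ started at the origin, with expectation $E$. Let $\omega$ be a centered Gaussian field on $\mathbb N\times\Z^2$, with expectation $\IE$ and covariance
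\[
\IE[\omega(n,x)\omega(m,y)]=\mathbf 1_{n=m}\,h(x-y).
\]
We assume throughout that, for some $a>-1$,
\begin{equation}\label{eq:h}
h\ge0,\qquad h(0)=1,\qquad h(x)\sim \bar h(x):=\frac{(\log|x|)^a}{|x|^2}\quad\text{as }|x|\to\infty .
\end{equation}
The power $2$ separates short-range from long-range behavior \cite{Lacoin}. The \emph{normalized partition function} at inverse temperature $\beta$ is
\[
W_n^\beta:=E[e_n(S)],\qquad e_n(S):=\exp\Big(\sum_{k=1}^n\big\{\beta\omega(k,S_k)-\tfrac{\beta^2}2\big\}\Big).
\]
It is a positive martingale for $\cF_n:=\sigma(\omega(k,\cdot):k\le n)$, and $W_0^\beta=1$.

For independent weights, Caravenna, Sun and Zygouras \cite{CSZ17} found a log-normal limit and a phase transition when $\beta$ is of order $(\log N)^{-1/2}$. Other proofs of log-normality are given in \cite{CC22,CD25}. Cosco, Cottini and Donadini \cite{CCD} proved the corresponding theorem for the correlations \eqref{eq:h}. They expand the second moment in a series, sort its terms by spatial scale, prove matching upper and lower bounds, and sum the limiting series through a recursion. Following \cite{CD25}, they then approximate $W_N^\beta$ by a product of independent polynomial chaoses. The purpose of this note is to prove their theorem without any of these steps.

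The model has since been studied by Berger and Cottini \cite{BC26}, who obtain the asymptotics of the free energy using the second moment bounds of \cite{CCD}, and by Cao, Rang and Wu \cite{CRW26}, who obtain the stochastic heat flow in the critical window. In the continuum, Castillo and Dunlap \cite{CaDu26} describe semilinear heat equations with critically correlated noise by a forward-backward SDE.

\subsection{Main result}
Put $\gamma:=a+2>1$ and $\alpha:=-1/\gamma$. Let $z_a$ be the first positive zero of the normalized Bessel function
\[
\tilde J_\alpha(z):=\Gamma(\alpha+1)(z/2)^{-\alpha}J_\alpha(z)=\sum_{k=0}^\infty\frac{(-1)^k\,\Gamma(\alpha+1)}{k!\,\Gamma(k+\alpha+1)}\Big(\frac z2\Big)^{2k}.
\]
For $N\ge3$ and $\hat\beta\ge0$, set
\[
L:=\log N,\qquad \beta_N=\beta_N(\hat\beta):=2^{(a-1)/2}\,\gamma\,\hat\beta\,L^{-\gamma/2}.
\]

\begin{theorem}\label{thm:clt}
Assume \eqref{eq:h}. If $0\le\hat\beta<z_a$, then, as $N\to\infty$,
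\[
\log W_N^{\beta_N}\cvlaw\mathcal N\Big(-\frac{\lambda^2}2,\lambda^2\Big),\qquad \lambda^2:=-\log\tilde J_\alpha(\hat\beta).
\]
If $\hat\beta\ge z_a$, then $W_N^{\beta_N}\to0$ in probability.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{CCD}, without the hypothesis made there that $h=h_0\star h_0$ for some $h_0\ge0$. The proof below uses no result of \cite{CCD}. Its outside inputs are the central limit theorem for $S$, the classical bound $\sup_yP(S_{2k}=y)\le C/(k+1)$, and Nelson's inequality, which is stated in Section \ref{sec:increments}.
\end{remark}

\subsection{Second moment estimates}
We follow the partition function along the times $n_0:=0$ and $n_t:=\lfloor N^t\rfloor$, $t\in(0,1]$, and write $W_n=W_n^{\beta_N}$. Define
\[
u(t):=\tilde J_\alpha\big(\hat\beta\,t^{\gamma/2}\big).
\]
Then $u(t)=\sum_kc_kt^{k\gamma}$, with $c_0=1$ and $4k(k+\alpha)c_k=-\hat\beta^2c_{k-1}$. Since $k\gamma(k\gamma-1)=\gamma^2k(k+\alpha)$, termwise differentiation gives, for $t>0$,
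\begin{equation}\label{eq:ode}
u''(t)+\kappa t^au(t)=0,\qquad\text{where }\kappa:=\frac{\gamma^2\hat\beta^2}4,\quad\text{so that}\quad\beta_N^2=2^{a+1}\kappa L^{-\gamma}.
\end{equation}
As $\gamma>1$, the function $u$ is $C^1$ on $[0,\infty)$, with $u(0)=1$ and $u'(0)=0$. By \eqref{eq:ode} it is non-increasing up to its first zero. For $\hat\beta<z_a$ it is therefore positive, non-increasing and Lipschitz on $[0,1]$.

The main estimate says that $u(t)W_{n_t}^2$ is asymptotically a martingale.

\begin{theorem}\label{thm:second}
Let $0<\hat\beta<z_a$ and $0\le s<t\le1$. Then
\begin{equation}\label{eq:second}
\lim_{N\to\infty}\IE\Big|\,u(t)\,\IE\big[W_{n_t}^2\,\big|\,\cF_{n_s}\big]-u(s)\,W_{n_s}^2\Big|=0 .
\end{equation}
In particular, taking $s=0$, we have $\IE[W_{n_t}^2]\to1/u(t)$.
\end{theorem}

\subsection{A central limit theorem}
If $X$ is a positive continuous martingale and $u(t)X_t^2$ is also a martingale, L\'evy's characterization shows that $X$ is a geometric Brownian motion run with the clock $-\log u(t)$. We shall prove the following asymptotic version of this fact.

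\begin{theorem}\label{thm:general}
Let $u:[0,1]\to(0,1]$ be non-increasing and Lipschitz, with $u(0)=1$. Let $p\in(2,3]$ and $K<\infty$. For each $N$, let $(X_t^N,\cF_t^N)_{t\in[0,1]}$ be a martingale in $L^p$ with $X_0^N=1$. Suppose that, for all $0\le s<t\le1$,
\begin{enumerate}[label=(\roman*)]
\item\label{it:two} $\displaystyle\lim_{N\to\infty}\IE\big|u(t)\IE[(X^N_t)^2\,|\,\cF^N_s]-u(s)(X^N_s)^2\big|=0$;
\item\label{it:p} $\displaystyle\limsup_{N\to\infty}\IE|X^N_t-X^N_s|^p\le K(t-s)^{p/2}$.
\end{enumerate}
Then $X^N_1\cvlaw e^G$, where $G\sim\mathcal N(-\lambda^2/2,\lambda^2)$ and $\lambda^2=-\log u(1)$.
\end{theorem}

Several ideas are taken from earlier work. The time scale $N^t$ and the reduction of the supercritical case to the subcritical one go back to \cite{CSZ17}. Hypercontractivity supplies moments just above two in \cite{CSZ20,CD25,CCD}. The description by a martingale that approaches a diffusion in logarithmic time comes from work of Dunlap and Gu \cite{DG22} and Dunlap and Graham \cite{DGr} on the stochastic heat equation. Theorem \ref{thm:general} is proved by Lindeberg's method \cite{Lindeberg}.

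Equation \eqref{eq:ode} is implicit in \cite[Remark 6.1]{CCD}. The coordinate $\log|x|$ appears in a Brownian sketch in \cite[Section 1.1]{CCD}, credited there to Tardif and B\'ethencourt. At $\hat\beta=z_a$, the function $u$ is the profile of the principal eigenvector in \cite{CRW26}, where the convolution hypothesis is also dropped. We have not been able to consult the proofs in \cite{CaDu26}, which may contain related continuum estimates. What this note contributes is the direct proof of \eqref{eq:second} by a test function, and its use in place of decoupling.

\subsection*{Structure of the paper}
Theorem \ref{thm:second} is proved in Section \ref{sec:second} and Theorem \ref{thm:general} in Section \ref{sec:replacement}. Section \ref{sec:increments} checks condition \ref{it:p} for the polymer, and Section \ref{sec:end} deduces Theorem \ref{thm:clt}. Section \ref{sec:remarks} contains two remarks.

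\section{Second moment computations}\label{sec:second}

Fix $\hat\beta\in(0,z_a)$. Constants $c,C>0$ may depend on $h$ and $\hat\beta$, but not on $N$. Under $\bP_x$, with expectation $\bE_x$, let $S$ and $S'$ be independent simple random walks started at $x$ and $0$, and let $(\cG_n)$ be their joint filtration. Set
\[
D_n:=S_n-S_n',\qquad H_n:=\beta_N^2\sum_{k=1}^nh(D_k).
\]
The steps of the walk $D$ have the law of $S_2-S_0$. They are centered, have identity covariance matrix, and have length at most $2$.

\subsection{The test function}
We first modify $u$ beyond $t=1$ to keep it positive. Choose $\eta>0$ such that $u>0$ on $[0,1+\eta]$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[1+\eta,\infty)$, and put $U:=1+\chi\cdot(u-1)$. Then $U=u$ on $[0,1]$ and $c\le U\le1$. The series for $u$ gives
\begin{equation}\label{eq:U}
|U(t)-1|\le Ct^\gamma,\qquad |U^{(j)}(t)|\le Ct^{\gamma-j}\qquad(t>0,\ j=1,2,3).
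\end{equation}
Our test function, which depends on $N$, is
\[
f(x):=U(\ell(x)),\qquad \ell(x):=\frac{2\log(|x|\vee1)}{L},\qquad x\in\R^2 .
\]
The process $e^{H_n}f(D_n)$ would be a martingale if
\[
r(x):=\bE_x\big[e^{H_1}f(D_1)\big]-f(x)
\]
vanished on $\Z^2$. The next lemma shows that the accumulated error is small.

\begin{lemma}\label{lem:error}
As $N\to\infty$, $\displaystyle\ \varepsilon_N:=\sup_{x\in\Z^2}\bE_x\Big[\sum_{k=0}^{N-1}|r(D_k)|\Big]\longrightarrow0$.
\end{lemma}

\begin{proof}
In this proof, $o(1)$ denotes a quantity that tends to $0$ as $|x|\to\infty$, uniformly in $N$. By the chain rule and \eqref{eq:U}, for $|x|\ge2$ and $j=1,2,3$,
\begin{equation}\label{eq:derivatives}
|\nabla^jf(x)|\le\frac C{|x|^{j}}\sum_{i=1}^jL^{-i}\ell(x)^{\gamma-i}\le CL^{-\gamma}\,\frac{(\log|x|)^{a+1}}{|x|^{j}} .
\end{equation}
Since $\ell$ is harmonic on $\{|x|>1\}$, we have $\Delta f=U''(\ell)|\nabla\ell|^2$ there. Taylor's formula and \eqref{eq:derivatives} with $j=3$ give
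\[
\bE_x[f(D_1)]-f(x)=\tfrac12\Delta f(x)+o(1)L^{-\gamma}\bar h(x)=\frac{2U''(\ell(x))}{L^2|x|^2}+o(1)L^{-\gamma}\bar h(x).
\]
For $|y-x|\le2$ we have $e^{\beta_N^2h(y)}-1=(1+o(1))\beta_N^2\bar h(x)$ by \eqref{eq:h}, and $f(y)=f(x)+o(1)$ by \eqref{eq:derivatives}. With the value of $\beta_N^2$ in \eqref{eq:ode}, this gives
\[
\bE_x\big[(e^{H_1}-1)f(D_1)\big]=\beta_N^2\bar h(x)\big(f(x)+o(1)\big)=\frac{2\kappa\,\ell(x)^aU(\ell(x))}{L^2|x|^2}+o(1)L^{-\gamma}\bar h(x).
\]
Adding the two displays, we obtain
\begin{equation}\label{eq:r}
r(x)=\frac{2}{L^2|x|^2}\Big[U''(\ell(x))+\kappa\,\ell(x)^aU(\ell(x))\Big]+o(1)L^{-\gamma}\bar h(x).
\end{equation}
The bracket vanishes for $1<|x|\le\sqrt N$ by \eqref{eq:ode}. For all $|x|>1$ it is $O(\ell(x)^a)$ by \eqref{eq:U}.

Given $\delta>0$, we can therefore choose $R\ge4$ such that, for all large $N$,
\[
|r(x)|\le
\begin{cases}
C_RL^{-\gamma}&\text{if }|x|\le R,\\
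\delta L^{-\gamma}\bar h(x)&\text{if }R<|x|\le\sqrt N,\\
CL^{-\gamma}\bar h(x)\le CL^{-2}N^{-1}&\text{if }|x|>\sqrt N.
\end{cases}
\]
The last two lines follow from \eqref{eq:r}. The first holds because $e^{H_1}-1\le CL^{-\gamma}$ and, by \eqref{eq:U}, $|f-1|\le C_RL^{-\gamma}$ on the ball of radius $R+2$.

From any starting point, the expected number of visits of $D$ to a given site before time $N$ is at most $\sum_{k<N}C/(k+1)\le CL$. Also $\sum_{4<|x|\le\sqrt N}\bar h(x)\le CL^{a+1}$, since $a>-1$. Hence
\[
\varepsilon_N\le CL\sum_{|x|\le\sqrt N}|r(x)|+N\sup_{|x|>\sqrt N}|r(x)|\le C'_RL^{-(a+1)}+C\delta+CL^{-2},
\]
with $C$ independent of $\delta$. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The exponential moment}
We pass from $\varepsilon_N$ to exponential moments by a standard summation by parts, in the spirit of Khas'minskii's lemma (see \cite[Appendix C]{CZ} for a discrete version of that lemma).

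\begin{lemma}\label{lem:exp}
For all large $N$, all $x\in\Z^2$ and all $0\le n\le N$,
\[
\bE_x[e^{H_n}]\le C\qquad\text{and}\qquad\big|\bE_x[e^{H_n}f(D_n)]-f(x)\big|\le C\varepsilon_N .
\]
\end{lemma}

\begin{proof}
Write $e^{H_k}=\sum_{j=0}^kA_j$, where $A_0:=1$ and $A_j:=e^{H_j}-e^{H_{j-1}}$. Each $A_j$ is $\cG_j$-measurable, and it is non-negative because $h\ge0$. We telescope, and then apply the Markov property at time $j$:
\begin{align*}
\big|\bE_x[e^{H_n}f(D_n)]-f(x)\big|
&=\Big|\sum_{k=0}^{n-1}\bE_x\big[e^{H_k}r(D_k)\big]\Big|
\le\sum_{j=0}^{n-1}\bE_x\Big[A_j\sum_{k=j}^{n-1}|r(D_k)|\Big]\\
&\le\varepsilon_N\sum_{j=0}^{n-1}\bE_x[A_j]\le\varepsilon_N\,\bE_x[e^{H_n}].
\end{align*}
The last expectation is finite, as $h$ is bounded. Since $c\le f\le1$, it follows that $(c-\varepsilon_N)\bE_x[e^{H_n}]\le1$. Lemma \ref{lem:error} now gives the first bound, and the display then gives the second.
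\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}
Choose $q>1$ with $\sqrt q\,\hat\beta<z_a$. Lemma \ref{lem:exp}, applied with the parameter $\sqrt q\,\hat\beta$, gives for large $N$
\begin{equation}\label{eq:UI}
\sup_x\bE_x[e^{qH_N}]\le C.
\end{equation}
For $t\in(0,1]$, the central limit theorem for $D$ shows that $\ell(D_{n_t})\to t$ in $\bP_0$-probability. This is trivially true for $t=0$. Thus $f(D_{n_t})\to u(t)$ in probability. As $f$ is bounded, \eqref{eq:UI} and H\"older's inequality yield
\begin{equation}\label{eq:freeze}
\theta_N(t):=\bE_0\big[e^{H_{n_t}}\,|f(D_{n_t})-u(t)|\big]\longrightarrow0,\qquad t\in[0,1].
\end{equation}

Now put $m=n_s$ and $n=n_t$. For two fixed paths, integrating the Gaussian layers after time $m$ gives
\[
\IE[e_n(S)e_n(S')\,|\,\cF_m]=e_m(S)e_m(S')\,e^{H_n-H_m},
\]
and in the same way $\IE[e_m(S)e_m(S')]=e^{H_m}$. Since $W_n^2=\bE_0[e_n(S)e_n(S')]$, we get
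\[
u(t)\IE[W_n^2\,|\,\cF_m]-u(s)W_m^2=\bE_0\Big[e_m(S)e_m(S')\Big(u(t)\bE_0[e^{H_n-H_m}\,|\,\cG_m]-u(s)\Big)\Big].
\]
The factor in large parentheses does not depend on $\omega$. Moving the absolute value inside $\bE_0$ and integrating over $\omega$, we bound the expectation in \eqref{eq:second} by
\begin{align*}
&\bE_0\Big|\bE_0\big[u(t)e^{H_n}\,\big|\,\cG_m\big]-u(s)e^{H_m}\Big|\\
&\qquad\le\theta_N(t)+\theta_N(s)+\bE_0\Big|\bE_0\big[e^{H_n}f(D_n)\,\big|\,\cG_m\big]-e^{H_m}f(D_m)\Big|.
\end{align*}
By the Markov property and Lemma \ref{lem:exp}, the last term is at most $C\varepsilon_N\bE_0[e^{H_m}]\le C^2\varepsilon_N$. All three terms tend to zero. \qed

\section{The replacement argument}\label{sec:replacement}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix an integer $M\ge1$ and a bounded $C^3$ function $F:\R\to\R$ whose first three derivatives are bounded. Here $C$ depends only on $F,u,p,K$. Let $t_k:=k/M$ and
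\[
\sigma_k^2:=\log\frac{u(t_{k-1})}{u(t_k)}\le\frac CM,\qquad\text{so that}\qquad\sum_{k=1}^M\sigma_k^2=\lambda^2.
\]
Take independent variables $g_1,\dots,g_M$, independent of $\cF_1^N$, with $\log g_k\sim\mathcal N(-\sigma_k^2/2,\sigma_k^2)$. Their product has the law of $e^G$, and
\begin{equation}\label{eq:g}
\IE[g_k]=1,\qquad\IE[g_k^2]=\frac{u(t_{k-1})}{u(t_k)},\qquad\IE|g_k-1|^p\le CM^{-p/2}.
\end{equation}
The last bound follows from $|e^y-1|\le|y|e^{|y|}$.

Put $Y_k:=X^N_{t_k}$ and $F_k(w):=\IE[F(wg_{k+1}\cdots g_M)]$, with $F_M=F$. Since $F_{k-1}(w)=\IE[F_k(wg_k)]$ and $Y_0=1$,
\begin{equation}\label{eq:telescope}
\IE[F(X^N_1)]-\IE[F(e^G)]=\sum_{k=1}^M\IE\big[F_k(Y_k)-F_k(Y_{k-1}g_k)\big].
\end{equation}
The first three moments of $g_{k+1}\cdots g_M$ are at most $e^{3\lambda^2}$, so the first three derivatives of $F_k$ are bounded by $C$. Consequently, for all $w,y\in\R$,
\[
\big|F_k(w+y)-F_k(w)-F_k'(w)y-\tfrac12F_k''(w)y^2\big|\le C\min(y^2,|y|^3)\le C|y|^p .
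\]

Apply this at $w=Y_{k-1}$, once with $y=Y_k-Y_{k-1}$ and once with $y=Y_{k-1}(g_k-1)$. Both increments have conditional mean zero given $\cF^N_{t_{k-1}}$. By \eqref{eq:g}, their conditional second moments differ by
\[
\Delta_k:=\IE\big[Y_k^2\,\big|\,\cF^N_{t_{k-1}}\big]-\frac{u(t_{k-1})}{u(t_k)}\,Y_{k-1}^2 .
\]
The $k$-th term of \eqref{eq:telescope} is thus bounded in absolute value by
\[
C\Big(\IE|\Delta_k|+\IE|Y_k-Y_{k-1}|^p+M^{-p/2}\,\IE|Y_{k-1}|^p\Big).
\]
Condition \ref{it:two} gives $\IE|\Delta_k|\to0$. Condition \ref{it:p} controls the second term and, taken with $s=0$, gives $\limsup_N\IE|Y_{k-1}|^p\le C$. Summing over $k$, we find
\[
\limsup_{N\to\infty}\big|\IE[F(X^N_1)]-\IE[F(e^G)]\big|\le CM^{1-p/2}.
\]
Since $p>2$, the right side vanishes as $M\to\infty$. These test functions $F$ determine convergence in distribution.
\end{proof}

\section{Estimates on the increments}\label{sec:increments}

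Let $\omega$ be a centered Gaussian vector of finite dimension and let $\omega'$ be an independent copy. For $\rho\in(0,1]$, the Ornstein--Uhlenbeck operator is
\[
T_\rho\Phi(\omega):=\IE\big[\Phi\big(\rho\omega+\sqrt{1-\rho^2}\,\omega'\big)\,\big|\,\omega\big].
\]
It preserves expectations. \emph{Nelson's inequality} \cite{Nelson} (see also \cite[Chapter 5]{Janson}) states that, for $p\ge2$ and square integrable $\Phi(\omega)$,
\begin{equation}\label{eq:nelson}
\|T_\rho\Phi(\omega)\|_p\le\|\Phi(\omega)\|_2\qquad\text{when }\rho=(p-1)^{-1/2}.
\end{equation}
This holds for any covariance matrix, because $\omega$ is a linear image of a standard Gaussian vector.

The variables $W_n^\beta$, $n\le N$, involve only finitely many coordinates of the environment. Along a fixed path, $\sum_{k\le n}\omega'(k,S_k)$ has law $\mathcal N(0,n)$. Integrating it out gives
\begin{equation}\label{eq:OU}
T_\rho W_n^{\beta}=W_n^{\rho\beta}.
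\end{equation}

\begin{lemma}\label{lem:increments}
Let $0<\hat\beta<z_a$. There are $p\in(2,3]$ and $K<\infty$ such that, for all $0\le s<t\le1$,
\[
\limsup_{N\to\infty}\IE|W_{n_t}-W_{n_s}|^p\le K(t-s)^{p/2}.
\]
\end{lemma}

\begin{proof}
Choose $p\in(2,3]$ with $b:=\sqrt{p-1}\,\hat\beta<z_a$. Let $V_n:=W_n^{\beta_N(b)}$ and $v(t):=\tilde J_\alpha(bt^{\gamma/2})$. By \eqref{eq:nelson}, \eqref{eq:OU} and the martingale property of $V$,
\[
\|W_{n_t}-W_{n_s}\|_p^2\le\|V_{n_t}-V_{n_s}\|_2^2=\IE[V_{n_t}^2]-\IE[V_{n_s}^2].
\]
By Theorem \ref{thm:second} with the parameter $b$, the right side converges to $1/v(t)-1/v(s)$. This is at most $C(t-s)$, since $v$ is positive and Lipschitz on $[0,1]$.
\end{proof}

\section{Proof of Theorem \ref{thm:clt}}\label{sec:end}

The case $\hat\beta=0$ is trivial. For $0<\hat\beta<z_a$, apply Theorem \ref{thm:general} to $X_t^N=W_{n_t}$ and $\cF^N_t=\cF_{n_t}$. Condition \ref{it:two} is Theorem \ref{thm:second} and condition \ref{it:p} is Lemma \ref{lem:increments}. Hence $W_N\cvlaw e^G$, with $\lambda^2=-\log\tilde J_\alpha(\hat\beta)$. The limit is almost surely positive, so $\log W_N\cvlaw G$.

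Let now $\hat\beta\ge z_a$, and take $b\in(0,z_a)$. Identity \eqref{eq:OU} with $\rho=b/\hat\beta$, together with Jensen's inequality for the concave function $w\mapsto w\wedge1$, gives
\[
\IE\big[W_N^{\beta_N(\hat\beta)}\wedge1\big]\le\IE\big[W_N^{\beta_N(b)}\wedge1\big].
\]
Let $G_b$ be the Gaussian limit just obtained for the parameter $b$. The right side converges to
\[
\IE[e^{G_b}\wedge1]\le\IE[e^{G_b/2}]=\tilde J_\alpha(b)^{1/8}.
\]
Letting $b\uparrow z_a$ shows that $\IE[W_N^{\beta_N(\hat\beta)}\wedge1]\to0$, which is convergence to zero in probability. \qed

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}[leftmargin=*]
\item The other second moment limits of \cite[Theorem 1.5]{CCD} also follow from Lemma \ref{lem:exp}. Let $0<\hat\beta<z_a$ and $0\le s<t\le1$, and suppose that $\ell(x_N)\to s$. Then $|x_N|=o(\sqrt{n_t})$, so $f(D_{n_t})\to u(t)$ in $\bP_{x_N}$-probability. Lemma \ref{lem:exp} and \eqref{eq:UI} give
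\[
\bE_{x_N}\big[e^{H_{n_t}}\big]\longrightarrow u(s)/u(t).
\]
In the same way, $\bE_0[e^{H_{n_t}-H_{n_s}}f(D_{n_t})]=\bE_0[f(D_{n_s})]+O(\varepsilon_N)$ shows that $\bE_0[e^{H_{n_t}-H_{n_s}}]$ has this limit too.

\item The tail assumption on $h$ enters only in Lemma \ref{lem:error}. The Bessel function appears because \eqref{eq:ode} is the radial equation $\frac12\Delta f+\beta_N^2\bar hf=0$, written in the variable $\ell$. The threshold $z_a$ is the first value of $\hat\beta$ for which the solution $u(\ell(x))$ reaches zero within the diffusive range $|x|\le\sqrt N$.
\end{itemize}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BC26} Q. Berger and F. Cottini. Free energy and phase transition for 2D directed polymers with critical spatial correlations. arXiv:2608.30829, 2026.

\bibitem{CRW26} J. Cao, G. Rang and J.-L. Wu. Critical stochastic heat flow for planar directed polymers with non-summable spatial correlations. arXiv:2612.28244, 2026.

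\bibitem{CC22} F. Caravenna and F. Cottini. Gaussian limits for subcritical chaos. \emph{Electron. J. Probab.} 27, 2022.

\bibitem{CSZ17} F. Caravenna, R. Sun and N. Zygouras. Universality in marginally relevant disordered systems. \emph{Ann. Appl. Probab.} 27:3050--3112, 2017.

\bibitem{CSZ20} F. Caravenna, R. Sun and N. Zygouras. The two-dimensional KPZ equation in the entire subcritical regime. \emph{Ann. Probab.} 48:1086--1127, 2020.

\bibitem{CaDu26} B. Castillo and A. Dunlap. Two-dimensional semilinear stochastic heat equations with critical long-range correlations. arXiv:2610.26249, 2026.

\bibitem{Comets} F. Comets. \emph{Directed Polymers in Random Environments}. Lecture Notes in Mathematics 2175, Springer, 2017.

\bibitem{CCD} C. Cosco, F. Cottini and A. Donadini. A central limit theorem for two-dimensional directed polymers with critical spatial correlation. arXiv:2509.16694, 2025.

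\bibitem{CD25} C. Cosco and A. Donadini. On the central limit theorem for the log-partition function of 2D directed polymers. \emph{Electron. Commun. Probab.} 30, Paper No.~86, 2025.

\bibitem{CZ} C. Cosco and O. Zeitouni. Moments of partition functions of 2D Gaussian polymers in the weak disorder regime -- I. arXiv:2112.03767, 2021.

\bibitem{DGr} A. Dunlap and C. Graham. The 2D nonlinear stochastic heat equation: pointwise statistics and the decoupling function. arXiv:2308.11850, 2023.

\bibitem{DG22} A. Dunlap and Y. Gu. A forward-backward SDE from the 2D nonlinear stochastic heat equation. \emph{Ann. Probab.} 50:1204--1253, 2022.

\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Lacoin} H. Lacoin. Influence of spatial correlation for directed polymers. \emph{Ann. Probab.} 39:139--175, 2011.

\bibitem{Lindeberg} J. W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 15:211--225, 1922.

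\bibitem{Nelson} E. Nelson. The free Markoff field. \emph{J. Funct. Anal.} 12:211--227, 1973.

\end{thebibliography}
}

\end{document}
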